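\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Am}{\mathcal{A}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\re}{Re}

\title{Amoebas with few monomials: Orders and exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every component in the complement of the amoeba of a Laurent polynomial $f$ is labelled by a lattice point, its order. We prove that each order lies in an affine subspace, of some dimension $d$, which contains at least $2d+1$ exponents of $f$, and that the terms with these exponents already produce a component of the same order. As a consequence, a maximally sparse polynomial with an $n$-dimensional Newton polytope and at most $n+2$ terms has a solid amoeba, as predicted by Passare and Rullg{\aa}rd. For exponents in general position, this remains true up to $2n$ terms. We also solve Rullg{\aa}rd's problem of determining the possible orders for a class of supports that includes all circuits. A plane cubic without interior monomial shows that our description of the orders does not extend to arbitrary supports.
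\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $f=\sum_{a\in A}c_az^a$ be a Laurent polynomial in $n$ variables with finite support $A\subset\Z^n$ and coefficients $c_a\in\C^*$. Its \emph{amoeba}, defined by Gel'fand, Kapranov and Zelevinsky \cite{gkz}, is the set
\[
\Am(f)=\{\Log z \,:\, z\in(\C^*)^n,\ f(z)=0\}\subseteq\R^n,
\]
where $\Log z=(\log|z_1|,\dots,\log|z_n|)$. The components of its complement correspond to the convergent Laurent expansions of $1/f$. They also appear in the topology of real curves \cite{mikhalkin} and as phases of dimer models \cite{kos}.

Forsberg, Passare and Tsikh \cite{fpt} attached to each component a lattice point of the Newton polytope $\conv A$, called its \emph{order}. Distinct components have distinct orders, and all vertices of the polytope occur. The amoeba is \emph{solid} if no other order occurs. If at some point one term of $f$ exceeds the sum of the absolute values of the others, then its exponent is an order; see Purbhoo \cite{purbhoo} for a systematic use of this observation. In general, however, an order need not be an exponent of $f$.

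Two problems concern this discrepancy. Rullg{\aa}rd \cite{rullgard} asked for a description of the set $\Ord(A)$ of all orders of polynomials with a given support $A$. He found a necessary condition and a sufficient condition, which are recalled in Section~\ref{se:prelim} and are usually far apart. Passare and Rullg{\aa}rd \cite{pr} asked whether $\Am(f)$ is solid when $f$ is \emph{maximally sparse}, that is, when every point of $A$ is a vertex of $\conv A$. Polynomials with at most $n+2$ terms were singled out as a case in which an affirmative answer is very plausible; see the account in \cite{krasikov}. A typical instance, with $n,k\ge2$, is
\begin{equation}\label{eq:bipyramid}
f=c_0+c_1z_1+\dots+c_nz_n+c_{n+1}(z_1\cdots z_n)^k .
\end{equation}
Its Newton polytope has at least $k-1$ interior lattice points, and Rullg{\aa}rd's necessary condition excludes none of them.

For affinely independent supports, both problems are elementary. Theobald and de~Wolff \cite{tdw} treated the vertices of a simplex together with one interior point, where there is at most one bounded component. Proofs of solidness for all maximally sparse polynomials have been announced by Nisse \cite{nisse07,nisse26}. The survey \cite{krasikov}, written long after the first announcement, lists the question as open. In \cite{nisse26}, the argument that excludes non-vertex slopes of the Ronkin function treats this function as affine along an infinite ray issuing from the given component. That is not justified when the component is bounded. We make no use of these two preprints.

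Our main goal is a structural restriction on orders that holds for every support. By the Reduction Theorem~\ref{th:reduction}, through every order $\alpha$ of $f$ there passes an affine subspace $L$ with
\[
|A\cap L|\ \ge\ 2\dim L+1,
\]
such that $\alpha$ remains an order when all terms with exponents outside $L$ are deleted. The proof combines a mapping degree argument on the torus with the partition theorem for matroids.

We apply this to supports in which only points and lines can be so heavily occupied. For these supports, Theorem~\ref{th:classification} determines $\Ord(A)$. If lines are excluded as well, then the order at any point outside the amoeba is the exponent of the largest term, see Theorem~\ref{th:dominant}. This settles both problems for $n+2$ terms and an $n$-dimensional Newton polytope, and for up to $2n$ terms in general position; see Corollaries~\ref{co:circuits} and~\ref{co:general}. In particular, the complement of the amoeba of \eqref{eq:bipyramid} always has exactly $n+2$ components. We do not settle either problem for arbitrary supports. For $n+3$ terms, we reduce the question of solidness to plane pentagons.

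Subspaces of dimension at least two cannot be dispensed with in the Reduction Theorem. For instance, all exponents of the cubic
\begin{equation}\label{eq:cubic}
f=1+z_1^3+z_2^3+4{\rm i}\,(z_1+z_2+z_1^2+z_2^2+z_1^2z_2+z_1z_2^2)
\end{equation}
lie on the boundary of its Newton triangle, and yet the origin belongs to a bounded component of order $(1,1)$. We verify this in Example~\ref{ex:cubic}.

Section~\ref{se:prelim} fixes the notation and collects the known results that we need. Section~\ref{se:reduction} proves the Reduction Theorem, and Section~\ref{se:classification} derives the classification and its corollaries. Section~\ref{se:beyond} treats $n+3$ terms and the cubic \eqref{eq:cubic}. We close with two questions in Section~\ref{se:outlook}.

\section{Preliminaries and background}\label{se:prelim}

For $x\in\R^n$, let $T_x=\Log^{-1}(x)$. On this torus, the term $c_az^a$ has the constant absolute value $r_a=|c_a|e^{\langle a,x\rangle}$. The point $x$ will be clear from the context, and we write $r(I)=\sum_{a\in I}r_a$ for $I\subseteq A$. For an affine subspace $L\subseteq\R^n$, the \emph{truncation} of $f$ to $L$ is
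\[
f_L=\sum_{a\in A\cap L}c_az^a .
\]

The \emph{order} of a continuous function $g\colon (S^1)^k\to\C^*$ is the vector $\ord(g)\in\Z^k$ of its winding numbers along the coordinate circles. Two such functions are homotopic if and only if they have the same order. The order is additive under products, and it vanishes if $g$ omits a ray issuing from $0$. The winding number of $g$ along a loop of class $u\in\Z^k$ is $\langle\ord(g),u\rangle$. For functions on $T_x$ we write $\ord_x$, so that $\ord_x(z^a)=a$.

\begin{theorem}[\cite{fpt}]\label{th:fpt}
The map $x\mapsto\ord_x(f)$ is constant on each component of $\R^n\setminus\Am(f)$ and induces an injection from the set of components into $\conv A\cap\Z^n$. Every vertex of $\conv A$ is attained. A component is bounded if and only if its order is an interior point of $\conv A$.
\end{theorem}

For $B\subset\Z^n$, let $\aff_\Z B$ be the set of integer affine combinations of its points. We put
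\[
\Lambda(A)=\bigcup_{\ell}\ \conv(A\cap\ell)\cap\aff_\Z(A\cap\ell),
\]
where $\ell$ runs through all lines that meet $A$. This set contains $A$, and it equals $A$ if no three points of $A$ are collinear. Rullg{\aa}rd's conditions \cite{rullgard} are the inclusions
\[
\Lambda(A)\ \subseteq\ \Ord(A)\ \subseteq\ \conv A\cap\aff_\Z A .
\]
We include a proof of the part that we use.

\begin{lemma}\label{le:lines}
If $A$ lies on a line, then $\Ord(A)=\Lambda(A)$, and a single polynomial attains all these orders. For arbitrary $A$, we have $\Lambda(A)\subseteq\Ord(A)$.
\end{lemma}

\begin{proof}
The case of one point is trivial. Otherwise, write a collinear support as $\{a_0+kv:k\in K\}$ with $v\in\Z^n$, $\min K=0$, $\max K=m$ and $\gcd K=1$. Then $f=z^{a_0}g(z^v)$ for a univariate polynomial $g$ of degree $m$. For $x\notin\Am(f)$ we have $\ord_x(f)=a_0+jv$, where $j$ is the number of roots of $g$ of absolute value less than $e^{\langle v,x\rangle}$. It remains to find $g$ whose $m$ roots have distinct absolute values. Take
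\[
g=y^m-1+\varepsilon\sum_{k\in K\setminus\{0,m\}}b_ky^k
\]
with small $\varepsilon>0$. The root near an $m$-th root of unity $\zeta$ has absolute value $1-\frac{\varepsilon}{m}\re\sum_k b_k\zeta^k+O(\varepsilon^2)$. Since $\gcd K=1$, the vectors $(\zeta^k)_k$ are pairwise distinct. Hence generic coefficients $b_k\in\C^*$ separate the absolute values.

Adding sufficiently small terms to a polynomial without zeros on $T_x$ does not change its order there. Thus $\Ord(A\cap\ell)\subseteq\Ord(A)$, which gives the second statement.
\end{proof}

Finally, we need the following theorem of Horn \cite{horn}, which Edmonds \cite{edmonds} extended to all matroids. Repeated vectors are counted with multiplicity, and the empty family is independent.

\begin{theorem}\label{th:horn}
A finite family of vectors in a finite-dimensional vector space can be partitioned into two linearly independent subfamilies if and only if every linear subspace $W$ contains at most $2\dim W$ of its members.
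\end{theorem}

\section{Reduction to heavily occupied subspaces}\label{se:reduction}

In this section, we compare the phase of each term of $f$ with the phase of $f$ itself. The first lemma allows us to prescribe several of these relative phases at once.

\begin{lemma}\label{le:degree}
Let $g_1,\dots,g_m\colon(S^1)^k\to\C^*$ be continuous functions whose orders are linearly independent. Then there is a point at which all of them take negative real values.
\end{lemma}

\begin{proof}
For $m=0$ there is nothing to show. Otherwise, the $m\times k$ matrix of the orders has a non-zero $m\times m$ minor. Restrict the map $(g_1/|g_1|,\dots,g_m/|g_m|)$ to the corresponding coordinate subtorus. We obtain a map $(S^1)^m\to(S^1)^m$ which is homotopic to a monomial map, and whose degree is that minor. A map of non-zero degree is surjective, so it attains $(-1,\dots,-1)$.
\end{proof}

\begin{proposition}\label{pr:half}
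Let $x\notin\Am(f)$ and $\alpha=\ord_x(f)$. If $I\subseteq A$ is such that the vectors $a-\alpha$, $a\in I$, are linearly independent, then $r(I)<\frac12\,r(A)$.
\end{proposition}

\begin{proof}
Taking real parts in $1=\sum_a c_az^a/f(z)$ and multiplying by $|f(z)|$ gives, on $T_x$,
\begin{equation}\label{eq:realpart}
0<|f(z)|=\sum_{a\in A}r_a\cos\psi_a(z),\qquad\text{where}\quad\psi_a(z)=\arg\frac{c_az^a}{f(z)} .
\end{equation}
The function $c_az^a/f$ has order $a-\alpha$. By Lemma~\ref{le:degree}, there is a point with $\psi_a=\pi$ for all $a\in I$. There, \eqref{eq:realpart} yields $0<-r(I)+r(A\setminus I)$.
\end{proof}

In the terminology of planar linkages, the conclusion says that $I$ is a short set of sides. Short sets are known to govern the homology of polygon spaces, see Farber and Sch\"utz \cite{fs}. Since $A$ cannot be a union of two short sets, Theorem~\ref{th:horn} already forces a subspace through $\alpha$ to contain many exponents. The next theorem shows that a suitable subspace of this kind accounts for the component.

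\begin{definition}
The \emph{excess} of an affine subspace $L\subseteq\R^n$ with respect to $A$ is $e(L)=|A\cap L|-2\dim L$.
\end{definition}

\begin{theorem}[\textbf{Reduction Theorem}]\label{th:reduction}
Let $x\notin\Am(f)$ and $\alpha=\ord_x(f)$. Let $L$ have maximal excess among the affine subspaces containing $\alpha$. Then
\begin{enumerate}
\item the truncation $f_L$ has no zeros on $T_x$, and $\ord_x(f_L)=\alpha$;
\item $|A\cap L|\ge2\dim L+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
After dividing $f$ by $z^\alpha$, we can assume $\alpha=0$. Then $L$ is a linear subspace. It is spanned by $A\cap L$, because otherwise this span would have larger excess. In particular, $L$ is rational.

For each linear subspace $M\supseteq L$, the inequality $e(M)\le e(L)$ reads
\[
|(A\setminus L)\cap M|\ \le\ 2\dim(M/L).
\]
We apply Theorem~\ref{th:horn} in $\R^n/L$ and obtain a partition $A\setminus L=I\sqcup J$ in which both parts are linearly independent modulo $L$. We name the parts so that $r(I)\ge r(J)$. If $z\in T_x$ satisfies $\psi_a(z)=\pi$ for all $a\in I$, then \eqref{eq:realpart} gives
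\[
0<|f(z)|\ \le\ |f(z)|\,\re\frac{f_L(z)}{f(z)}-r(I)+r(J).
\]
Therefore,
\begin{equation}\label{eq:implication}
\psi_a(z)=\pi\ \text{ for all }a\in I\quad\Longrightarrow\quad\re\frac{f_L(z)}{f(z)}>0 .
\end{equation}

(1) Suppose that $f_L(w)=0$ for some $w\in T_x$. This includes the possibility that $A\cap L$ is empty. Let $u_1,\dots,u_k$ be a basis of the lattice $L^\perp\cap\Z^n$, and consider the translated subtorus
\[
S=\big\{\,w\cdot\exp\big({\rm i}(t_1u_1+\dots+t_ku_k)\big)\,:\,t\in(\R/2\pi\Z)^k\big\}\subseteq T_x,
\]
where the product and the exponential are taken coordinatewise. Monomials with exponents in $L$ are constant on $S$, so $f_L$ vanishes on all of $S$. Since $\ord_x(f)=0$, the restriction of $c_az^a/f$ to $S$ has order $(\langle a,u_1\rangle,\dots,\langle a,u_k\rangle)$. The linear map sending $a$ to this vector has kernel $L$, so these orders are linearly independent for $a\in I$. Lemma~\ref{le:degree} provides a point of $S$ with $\psi_a=\pi$ for all $a\in I$. This contradicts \eqref{eq:implication}.

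Thus $\beta=\ord_x(f_L)$ is defined, and $\beta\in L$ by Theorem~\ref{th:fpt}. Suppose that $\beta\neq0$. Then $\beta$ together with the elements of $I$ forms a linearly independent family. These vectors are the orders of $f_L/f$ and of the functions $c_az^a/f$, $a\in I$. By Lemma~\ref{le:degree}, all these functions are negative at some point of $T_x$, again contradicting \eqref{eq:implication}. Hence $\beta=0$.

(2) We have $e(L)\ge e(\{0\})\ge0$. If $e(L)=0$, then $0\notin A$, and the subspace $\{0\}$ has maximal excess as well. The truncation of $f$ to it is zero, which is impossible by~(1). So $e(L)\ge1$.
\end{proof}

\section{The classification of orders for few monomials}\label{se:classification}

We now consider supports for which the subspace in Theorem~\ref{th:reduction} must be a point or a line. For these, Rullg{\aa}rd's sufficient condition is also necessary.

\begin{theorem}[\textbf{Classification of Orders}]\label{th:classification}
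Suppose that every affine subspace of dimension $d\ge2$ contains at most $2d$ points of $A$. Then $\Ord(A)=\Lambda(A)$.
\end{theorem}

\begin{proof}
Let $\alpha\in\Ord(A)$. By the hypothesis and Theorem~\ref{th:reduction}, we have $\alpha\in\Ord(A\cap L)$ for a subspace $L$ of dimension at most one. Lemma~\ref{le:lines} gives $\alpha\in\Lambda(A)$, as well as the reverse inclusion.
\end{proof}

\begin{definition}
We call $A$ \emph{thin} if every affine subspace of dimension $d\ge1$ contains at most $2d$ points of $A$.
\end{definition}

\begin{theorem}[\textbf{Dominant Term}]\label{th:dominant}
Let the support $A$ of $f$ be thin, and let $x\notin\Am(f)$. Then $\alpha=\ord_x(f)$ belongs to $A$, and $r_\alpha>r_a$ for every $a\in A\setminus\{\alpha\}$. In particular, $\R^n\setminus\Am(f)$ has at most $|A|$ components, and $\Am(f)$ is solid if $f$ is maximally sparse.
\end{theorem}

\begin{proof}
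The subspace in Theorem~\ref{th:reduction} must be $\{\alpha\}$, so $\alpha\in A$. Fix $a\in A\setminus\{\alpha\}$. Consider the family of the vectors $b-\alpha$, $b\in A\setminus\{\alpha\}$, together with a second copy of $a-\alpha$. None of its members is zero. If $W$ is a linear subspace of dimension $d\ge1$, then $\alpha+W$ contains at most $2d-1$ points of $A\setminus\{\alpha\}$. Hence $W$ contains at most $2d$ members of the family.

By Theorem~\ref{th:horn}, the family splits into two independent parts, and each part contains one copy of $a-\alpha$. They correspond to sets $I,J$ with $I\cup J=A\setminus\{\alpha\}$ and $I\cap J=\{a\}$. Proposition~\ref{pr:half} gives
\[
r(A)-r_\alpha+r_a=r(I)+r(J)<r(A),
\]
that is, $r_a<r_\alpha$. The remaining statements follow from Theorem~\ref{th:fpt}.
\end{proof}

Thus, for a thin support, the amoeba contains the Archimedean tropical hypersurface of $f$, which is the set of all $x$ where $\max_a r_a$ is attained at least twice. For affinely independent supports, this inclusion appears in \cite{aknr}. It can fail as soon as three exponents are collinear: the polynomial $1+2{\rm i}(z+z^{-1})$ has real part $1$ on the unit circle, although its two largest terms have equal absolute value there.

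To apply the two theorems, we use a simple count. If $\conv A$ has dimension $n$, then at least $n-d$ points of $A$ lie outside any affine subspace $L$ of dimension $d$. Hence
\begin{equation}\label{eq:count}
|A\cap L|\ \le\ |A|-n+d .
\end{equation}
The first case of the following corollary is the statement predicted by Passare and Rullg{\aa}rd. The second case includes the supports studied in \cite{tdw}.

\begin{corollary}\label{co:circuits}
Let $f$ have $n+2$ terms and an $n$-dimensional Newton polytope. Then $\Ord(A)=\Lambda(A)$, and the number $N$ of components of $\R^n\setminus\Am(f)$ is as follows.
\begin{enumerate}
\item If $f$ is maximally sparse, then $N=n+2$, and $\Am(f)$ is solid.
\item If $f$ is not maximally sparse and no three exponents are collinear, then $N\in\{n+1,n+2\}$. Both values occur for every such support.
\item If $A$ contains points $a_0$, $a_0+kv$, $a_0+mv$ with $v\neq0$ and coprime integers $0<k<m$, then $N\le n+m$. The bound is attained for every such support.
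\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:count}, a subspace of dimension $d\ge2$ contains at most $d+2\le2d$ points of $A$. So Theorem~\ref{th:classification} applies. In the cases (1) and (2), no three points of $A$ are collinear, and $A$ is thin. Theorem~\ref{th:dominant} gives (1) and the upper bound in (2).

In case (2), $A$ consists of the $n+1$ vertices of a simplex and a convex combination $b$ of them. If all coefficients equal $1$, then $r_b$ is never strictly larger than all other $r_a$, so $N=n+1$ by Theorem~\ref{th:dominant}. If $|c_b|$ exceeds the sum of the other $|c_a|$, then $b=\ord_0(f)$, so $N=n+2$.

In case (3), the affine relation among the points of $A$ is unique up to a factor, so there is only one collinear triple. Thus $\Lambda(A)$ consists of the $m+1$ points $a_0+jv$, $0\le j\le m$, and the remaining $n-1$ points of $A$, which are vertices. By Lemma~\ref{le:lines}, some trinomial attains the first $m+1$ orders. They persist when the other terms are added with small coefficients, and the vertices always occur.
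\end{proof}

A set is \emph{in general position} if no affine subspace of dimension $d<n$ contains more than $d+1$ of its points. Such a set is thin if it has at most $2n$ points.

\begin{corollary}\label{co:general}
Let $f$ have at most $2n$ terms, with exponents in general position. Then every order of $f$ is an exponent of $f$. If $f$ is maximally sparse, then $\Am(f)$ is solid.
\end{corollary}

Theorem~\ref{th:dominant} also locates zeros of exponential sums in one variable. Here we regard $\R$ as a vector space over $\Q$.

\begin{corollary}\label{co:expsums}
Let $F(s)=\sum_{j=1}^t c_je^{\lambda_js}$ with $c_j\in\C^*$ and distinct $\lambda_j\in\R$. Suppose that every affine $\Q$-subspace of $\R$ of dimension $d\ge1$ contains at most $2d$ of the $\lambda_j$. If $F$ has no zeros in a strip $\sigma_1<\re s<\sigma_2$, then one of its terms is strictly larger in absolute value than each of the others throughout this strip.
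\end{corollary}

\begin{proof}
We may assume $t\ge2$. Choose a basis $\omega=(\omega_1,\dots,\omega_n)$ of the group generated by the $\lambda_j$, and write $\lambda_j=\langle a_j,\omega\rangle$ with $a_j\in\Z^n$. The polynomial $f=\sum_jc_jz^{a_j}$ has thin support, and $F(s)=f(e^{s\omega})$. By Kronecker's theorem, for every $\theta\in\R^n$ the function $f(e^{s\omega+{\rm i}\theta})$ is a locally uniform limit of vertical translates of $F$. It is not identically zero, so by Hurwitz's theorem it has no zeros in the strip. Thus $\sigma\omega\notin\Am(f)$ for $\sigma_1<\sigma<\sigma_2$. These points lie in a single component, and Theorem~\ref{th:dominant} gives the claim.
\end{proof}

\section{Polynomials with more terms}\label{se:beyond}

With $n+3$ terms, a plane can have positive excess. We first deal with narrow Newton polytopes, for which the number of terms is irrelevant. Recall that a lattice polytope has \emph{lattice width} at most two if some non-zero integer linear form varies by at most two on it. After a unimodular change of variables and multiplication by a monomial, a polynomial with such a Newton polytope has the form considered next.

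\begin{lemma}\label{le:width}
Let $f=p_0+p_1z_n+p_2z_n^2$, where the $p_j$ are Laurent polynomials in $w=(z_1,\dots,z_{n-1})$. If $(\beta,j)\in\Z^{n-1}\times\Z$ is an order of $f$, then $\beta$ is an order of $p_j$.
\end{lemma}

\begin{proof}
By rescaling $z_n$, assume that the order is attained at $x=(x',0)$. For every $w\in T_{x'}$, the polynomial $f(w,\cdot)$ has exactly $j$ roots in the open unit disc and none on the unit circle. Moreover, $\beta$ is the order of $w\mapsto f(w,1)$.

If $j=0$, then $f(w,t)$, $0\le t\le1$, is a homotopy without zeros from $p_0$ to $f(w,1)$. The case $j=2$ follows by inverting $z_n$. If $j=1$, then the root $\rho(w)$ in the disc is continuous in $w$, and
\[
f=(z_n-\rho)(C+Dz_n)
\]
with continuous functions $C,D$ of $w$ such that $|D|<|C|$. We obtain
\[
p_1=C\,(1-\rho D/C)\qquad\text{and}\qquad f(w,1)=C\,(1-\rho)(1+D/C).
\]
All factors in parentheses have positive real part. So $p_1$ has no zeros on $T_{x'}$, and both $p_1$ and $f(w,1)$ have the order of $C$.
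\end{proof}

\begin{theorem}\label{th:nplus3}
Let $f$ be maximally sparse with $n+3$ terms and an $n$-dimensional Newton polytope. If $\Am(f)$ is not solid, then five exponents lie in a plane $L$, they form a pentagon of lattice width at least three with respect to $L\cap\Z^n$, and $\Am(f_L)$ is not solid.
\end{theorem}

\begin{proof}
Let $\alpha\notin A$ be an order of $f$. Take $L$ as in Theorem~\ref{th:reduction}, and put $d=\dim L$. By \eqref{eq:count}, we have $2d+1\le|A\cap L|\le d+3$, so $d\le2$. The value $d=0$ is excluded by $\alpha\notin A$, and $d=1$ is excluded because no three vertices are collinear. Hence $A\cap L$ is the vertex set of a pentagon, and $\alpha$ is a non-vertex order of $f_L$.

After a translation and a unimodular change of variables, $f_L$ is a polynomial in two variables. If the pentagon had lattice width at most two, we could apply Lemma~\ref{le:width}, with each $p_j$ having at most two terms. The orders of a monomial or a binomial are its exponents, so we would get $\alpha\in A$.
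\end{proof}

It remains to examine the cubic from the Introduction. Its non-real coefficients allow us to control the real and the imaginary part separately.

\begin{example}\label{ex:cubic}
Let $f$ be the polynomial \eqref{eq:cubic}, and put $z_0=1$. On the unit torus $T_0$ we have
\[
\frac{f}{z_1z_2}=g+4{\rm i}s,\qquad\text{where}\quad g=\frac{z_0^3+z_1^3+z_2^3}{z_0z_1z_2},\quad s=\sum_{j\neq k}\frac{z_j}{z_k}.
\]
The function $s$ is real, and $|g|\le3$. Sorting the $36$ products in $s^2$ gives
\[
s^2=6+\sum_{j\ne k}\frac{z_j^2}{z_k^2}+2s+2(g+\bar g)=3+|z_0^2+z_1^2+z_2^2|^2+2s+4\re g .
\]
Hence $4\re g\le(s+1)(s-3)$. Wherever the imaginary part of $g+4{\rm i}s$ vanishes, we have $|s|\le3/4$, and so its real part $\re g$ is negative. Thus $f/(z_1z_2)$ omits the ray $\R_{\ge0}$ on $T_0$. It follows that $0\notin\Am(f)$ and $\ord_0(f)=(1,1)$. By Theorem~\ref{th:fpt}, this component is bounded.

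A line through the interior point $(1,1)$ meets the boundary of the Newton triangle in two points, so it contains at most two exponents. Therefore $(1,1)\in\Ord(A)\setminus\Lambda(A)$, and the hypothesis of Theorem~\ref{th:classification} cannot be omitted.
\end{example}

\section{Conclusion and open questions}\label{se:outlook}

Every component in the complement of an amoeba is inherited from a truncation whose number of terms exceeds twice the dimension of its subspace. This determines the possible orders for circuits and for up to $2n$ exponents in general position. We do not know whether the threshold $2d+1$ is reached by a new kind of component in any dimension $d\ge2$. By Theorem~\ref{th:classification} and Example~\ref{ex:cubic}, the answer to the following question lies between five and nine.

\begin{question}
What is the smallest size of a set $A\subset\Z^2$ with $\Ord(A)\neq\Lambda(A)$?
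\end{question}

By Theorem~\ref{th:nplus3}, a positive answer to our second question would extend Corollary~\ref{co:circuits}(1) to $n+3$ terms in every dimension.

\begin{question}
Is the amoeba of every maximally sparse polynomial with five terms in two variables solid?
\end{question}

\end{document}
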